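\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\title{Sharp bounds for two rotated cubes in a cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A classical theorem of Erd\H{o}s says that two non-overlapping squares in a unit square have side lengths summing to at most $1$, however they are rotated. The two-cube problem asks whether the same holds for cubes. We prove that it does in dimensions $3$ and $4$. Consequently, in these dimensions the smallest cube that holds $n$ unit cubes has side $2$ whenever $2\le n\le 2^d$. We also prove the inequality in every dimension for cubes tilted by at most $\arcsin(1/4)>14^\circ$. The case of unrestricted rotations in dimension $d\ge5$ remains open.
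\end{abstract}

\section{Introduction}

A \emph{cube} of side $a$ in $\R^d$ is a set $c+aO[-\frac12,\frac12]^d$, where $c\in\R^d$ and $O$ is an orthogonal matrix. We call $O$ a \emph{frame} of the cube; its columns are the edge directions. The \emph{tilt} of the cube is the least $\theta$ such that every coordinate axis makes an angle of at most $\theta$ with some edge. Two cubes are \emph{non-overlapping} if their interiors are disjoint. Suppose that $[0,1]^d$ contains non-overlapping cubes of sides $a$ and $b$. The \emph{two-cube problem} asks whether
\[
a+b\le 1 .
\]
This is immediate for axis-parallel cubes, and these attain every pair with $a+b=1$.

The planar case goes back to Erd\H{o}s in the 1930s and is the first case of his problem on the total side length of squares packed in a square~\cite{erdos,es}. A proof can be found in~\cite{yang}. Beck and Bleicher~\cite{bb} studied the same inequality for other convex figures, and Baek, Koizumi and Ueoro~\cite{bku} solved the axis-parallel planar problem for any number of squares. The question for cubes in $\R^3$, together with its higher-dimensional version, was asked on MathOverflow~\cite{mo}. We know of no earlier proof in any dimension $d\ge3$.

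We settle the problem in dimensions $3$ and $4$. In higher dimensions we settle it for a range of rotations that does not shrink with the dimension.

\begin{theorem}\label{thm:main}
Let $[0,1]^d$ contain non-overlapping cubes of sides $a$ and $b$. Then $a+b\le1$ in each of the following cases:
\begin{enumerate}
\item[(i)] $d=3$ or $d=4$, with no restriction on the cubes;
\item[(ii)] $d$ is arbitrary and both cubes have tilt at most $\arcsin(1/4)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma~\ref{lem:reduction} reduces the statement to inequality~\eqref{eq:corner} for the frames of the cubes. That inequality is proved in Propositions~\ref{prop:three}, \ref{prop:four} and~\ref{prop:tilt}. The reflections used in Lemma~\ref{lem:reduction} do not change the tilt.
\end{proof}

Table~\ref{tab:bounds} compares the theorem with the bounds given by elementary arguments.

\begin{table}[htbp]
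\centering
\caption{Upper bounds on $a+b$. The elementary bounds are derived in Appendix~\ref{app}. The new bounds are attained.}
\label{tab:bounds}
\begin{tabular}{lcc}
\toprule
Case & Elementary bound & New bound\\
\midrule
$d=3$ & $3-\sqrt3\approx1.268$ & $1$\\
$d=4$ & $4/3$ & $1$\\
any $d$, tilt at most $\arcsin(1/4)$ & $4/\sqrt{15}\approx1.033$ & $1$\\
\bottomrule
\end{tabular}
\end{table}

Let $d\in\{3,4\}$ and $2\le n\le2^d$. Summing Theorem~\ref{thm:main} over pairs shows that $n$ non-overlapping cubes in $[0,1]^d$ have total side length at most $n/2$, and cubes of side $1/2$ attain this. In particular, the smallest cube holding $n$ unit cubes has side $2$. Meir and Moser~\cite{mm} proved that any family of cubes of total volume at most $2^{1-d}$ can be packed in $[0,1]^d$. Two cubes of side slightly above $1/2$ now show that, for $d=3,4$, allowing rotations does not increase this constant.

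We do not resolve the problem for arbitrary rotations when $d\ge5$. Appendix~\ref{app} records some further cases that hold in all dimensions.

\paragraph{Statement on AI use}
This paper and its proofs were produced by a language model. No step depends on a computer calculation.

\section{Fitting a cube into a corner}

As in the planar proof, we separate the cubes by a hyperplane. Each cube then lies in the region that the hyperplane cuts off from an orthant, and we must show that this region contains no cube larger than the axis-parallel one at its corner.

For $z\in\R^k$ define the norm
\[
\nu(z)=\frac12\Bigl(\sum_i|z_i|+\Bigl|\sum_iz_i\Bigr|\Bigr)
=\max\Bigl(\sum_i z_i^+,\ \sum_i z_i^-\Bigr),
\]
where $s^+=\max(s,0)$ and $s^-=\max(-s,0)$. Let $O$ be an orthogonal $d\times d$ matrix, and put $r_i=\sum_j|O_{ij}|$. For $u\in\R^d$ with nonnegative entries, let $m_1,\dots,m_d$ be the columns of $\diag(u)O$, and define
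\[
F(O,u)=\sum_j\nu(m_j)=\frac12\Bigl(\sum_iu_ir_i+\|O^Tu\|_1\Bigr).
\]
The inequality we need is
\begin{equation}\label{eq:corner}
F(O,u)\ \ge\ \sum_iu_i .
\end{equation}

\begin{lemma}\label{lem:reduction}
Let $A,B\subseteq[0,1]^d$ be non-overlapping cubes of sides $a,b$. After reflections of the form $x_i\mapsto1-x_i$, they are separated by a hyperplane whose normal $u$ satisfies $u\ge0$ and $\sum_iu_i=1$, and their frames satisfy
\[
aF(O_A,u)+bF(O_B,u)\le1 .
\]
\end{lemma}

\begin{proof}
Choose $u\ne0$ and $\tau$ with $u\cdot x\le\tau$ on $A$ and $u\cdot x\ge\tau$ on $B$. By reflecting and rescaling we may assume $u\ge0$ and $\sum_iu_i=1$. Let $c$ be the centre of $A$. Since $A$ lies in the nonnegative orthant, $c_i\ge ar_i/2$, where $r_i$ is computed from $O_A$. Hence
\[
\tau\ge\max_{x\in A}u\cdot x=u\cdot c+\frac a2\|O_A^Tu\|_1\ge aF(O_A,u).
\]
The reflection of $B$ in the centre of $[0,1]^d$ also has frame $O_B$, and $u\cdot x\le1-\tau$ on it. The same calculation gives $1-\tau\ge bF(O_B,u)$.
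\end{proof}

These quantities have been studied before. For $u>0$, the number $1/\nu(m_j)$ is the length of the longest chord of the simplex $\{x\ge0:u\cdot x\le1\}$ parallel to the $j$th column of $O$. Such chords are the \emph{axial diameters} of Scott~\cite{scott}. Nevskii~\cite{nevskii} showed that the sum of their reciprocals is the factor by which a simplex must be scaled to contain a translate of the unit cube. Their product is controlled by Schinzel's determinant inequality~\cite{schinzel}: for all $z_1,\dots,z_k\in\R^k$,
\begin{equation}\label{eq:schinzel}
|\det(z_1,\dots,z_k)|\le\nu(z_1)\cdots\nu(z_k).
\end{equation}
See Lassak~\cite{lassak} for the corresponding volume bound for parallelotopes in a simplex. Inequality~\eqref{eq:schinzel} gives $F(O,u)\ge d\,(u_1\cdots u_d)^{1/d}$, which is weaker than~\eqref{eq:corner} unless all $u_i$ are equal.

\subsection{Our approach}

In dimension $3$ we bound all three elementary symmetric functions of the numbers $\nu(m_j)^2$. The first bound is of the kind found by Scott, and the third is Schinzel's. The second is obtained from the cross product and the cube roots of unity. Together they give a bound for $\sum_j\nu(m_j)$.

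In dimension $4$ we reduce to the case in which $u$ is a column of $O$. This removes one dimension, and the same estimates apply. For small tilt we compare $\diag(u)O$ with a matrix whose off-diagonal entries are nonpositive, and use the standard description of the inverse of such a matrix by a random walk.

\section{Proofs}

We write $\one$ for the all-ones vector and $\sigma_k$ for the $k$th elementary symmetric function. For a vector $h$, we write $h^2$ for the vector of squares of its entries. Let $e_1,\dots,e_k$ be the standard basis of $\R^k$ and put $e_0=0$. A \emph{root} is a vector $e_p-e_q$ with $p\ne q$ in $\{0,\dots,k\}$.

Given $z\in\R^k\setminus\{0\}$, put $z_0=-\sum_{i\ge1}z_i$. Then $\sum_{p=0}^kz_p^+=\sum_{q=0}^kz_q^-=\nu(z)$, and so
\begin{equation}\label{eq:roots}
z=\sum_{p,q=0}^k\frac{z_p^+z_q^-}{\nu(z)}\,(e_p-e_q).
\end{equation}
This expresses $z$ as a nonnegative combination of roots with total weight $\nu(z)$. Therefore, if a real-multilinear map $\Phi$ into a normed space has $\|\Phi\|\le1$ on all tuples of roots, then
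\begin{equation}\label{eq:multi}
\|\Phi(z_1,\dots,z_m)\|\le\nu(z_1)\cdots\nu(z_m)
\end{equation}
for all vectors $z_1,\dots,z_m$.

\subsection{Dimension 3}

Let $\omega=e^{2\pi\mathrm{i}/3}$ and $\zeta=(1,\omega,\omega^2)^T$.

\begin{lemma}\label{lem:sym}
Let $M$ be a real $3\times n$ matrix with columns $m_1,\dots,m_n$, where $n\ge3$. Put $G=MM^T$ and $h_j=\nu(m_j)$. Then
\begin{align*}
\sigma_1(h^2)&\ge\max\Bigl(\one^TG\one,\ \tfrac12(\tr G+\one^TG\one)\Bigr),\\
\sigma_2(h^2)&\ge\zeta^*\adj(G)\,\zeta,\\
\sigma_3(h^2)&\ge\det G .
\end{align*}
\end{lemma}

\begin{proof}
The linear maps $z\mapsto\one\cdot z$ and $z\mapsto(z,\one\cdot z)/\sqrt2$ send roots to vectors of Euclidean norm at most $1$. Apply~\eqref{eq:multi} to each column, square, and sum. This gives the first line.

The cross product of two roots in $\R^3$ is, up to sign, a vector with entries in $\{0,1\}$. Indeed, up to signs, order and permutations of coordinates, the nonzero cases are
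\begin{align*}
e_1\times e_2&=e_3, & e_1\times(e_2-e_1)&=e_3,\\
e_1\times(e_2-e_3)&=e_2+e_3, & (e_1-e_2)\times(e_1-e_3)&=e_1+e_2+e_3.
\end{align*}
A sum of distinct cube roots of unity has modulus $0$ or $1$. Thus~\eqref{eq:multi} gives
\[
|\zeta^T(m_j\times m_l)|\le h_jh_l .
\]
By the Cauchy--Binet formula,
\[
\sum_{j<l}(m_j\times m_l)(m_j\times m_l)^T=\adj(G).
\]
Squaring and summing over $j<l$ gives the second line.

The inner product of a root with a $0/1$ vector lies in $\{-1,0,1\}$. So the determinant of three roots has absolute value at most $1$, and $|\det(m_j,m_k,m_l)|\le h_jh_kh_l$. Squaring, summing and using Cauchy--Binet once more gives the third line.
\end{proof}

\begin{lemma}\label{lem:sum}
Let $h\in\R^n$ and $w\in\R^3$ be nonnegative. If $\sigma_k(h^2)\ge\sigma_k(w^2)$ for $k=1,2,3$, then $\sum_jh_j\ge w_1+w_2+w_3$.
\end{lemma}

\begin{proof}
Comparing coefficients gives
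\[
\prod_j(1+h_j^2/s^2)\ge\prod_i(1+w_i^2/s^2)\qquad(s>0).
\]
Take logarithms and integrate, using $\int_0^\infty\log(1+x^2/s^2)\,ds=\pi x$ for $x\ge0$.
\end{proof}

\begin{proposition}\label{prop:three}
Let $d\ge3$. Inequality~\eqref{eq:corner} holds for every orthogonal $O$ and every $u\ge0$ with at most three nonzero entries. In particular, it always holds when $d=3$.
\end{proposition}

\begin{proof}
We may assume that $u_i=0$ for $i>3$. Let $M$ consist of the first three rows of $\diag(u)O$. Then $G=\diag(u_1^2,u_2^2,u_3^2)$. The entries of $\zeta$ have modulus $1$, so Lemma~\ref{lem:sym} gives $\sigma_k(h^2)\ge\sigma_k(u_1^2,u_2^2,u_3^2)$ for $k=1,2,3$. By Lemma~\ref{lem:sum}, $F(O,u)=\sum_jh_j\ge u_1+u_2+u_3$.
\end{proof}

\subsection{Dimension 4}

\begin{lemma}\label{lem:column}
If $O$ is an orthogonal $4\times4$ matrix, then every column $j$ satisfies
\[
\sum_i|O_{ij}|\,(2-r_i)\le1 .
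\]
\end{lemma}

\begin{proof}
Index the rows and columns by $0,1,2,3$. The statement is unaffected by permuting rows or columns and by changing signs of rows. So we may take $j=0$ and assume that this column is $(x_0,x_1,x_2,x_3)^T$, with $x_0\ge x_i\ge0$ for all $i$. In particular $x_0\ge\frac12$. Put
\[
x=(x_1,x_2,x_3)^T,\qquad p=x_1+x_2+x_3,\qquad q=\|x\|_2^2=1-x_0^2 .
\]
Let $M=(x_iO_{il})_{1\le i,l\le3}$, define $G$ and $h$ as in Lemma~\ref{lem:sym}, and put $H=h_1+h_2+h_3$.

For $l\ge1$ we have $\sum_{i=0}^3x_iO_{il}=0$, and hence $h_l=\frac12\sum_{i=0}^3x_i|O_{il}|$. It follows that $\sum_{i=0}^3x_ir_i=1+2H$. The assertion is therefore equivalent to
\begin{equation}\label{eq:H}
H\ge p-1+x_0 .
\end{equation}

With $X=\diag(x)$, orthonormality of the rows of $O$ gives $G=X(I-xx^T)X$. Thus
\[
\one^TG\one=q-q^2=x_0^2q,\qquad
\tr G=q-\sum_{i=1}^3x_i^4\ge q-x_0^2q,
\]
and
\[
\adj(G)=\adj(X)\,(x_0^2I+xx^T)\,\adj(X),\qquad
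\det G=x_0^2\,\sigma_3(x^2).
\]
Set $\mu=\max(x_0^2,\frac12)$. Lemma~\ref{lem:sym} yields
\begin{equation}\label{eq:three}
\sigma_1(h^2)\ge\mu q,\qquad
\sigma_2(h^2)\ge x_0^2\,\sigma_2(x^2),\qquad
\sigma_3(h^2)\ge x_0^2\,\sigma_3(x^2).
\end{equation}
Since $x_0\le1$, Lemma~\ref{lem:sum} applies with $w=x_0x$ and gives $H\ge x_0p$. If $p\le1$, then $x_0p\ge p-1+x_0$, which proves~\eqref{eq:H}.

Suppose that $p>1$. We have $p\le\sqrt{3q}\le\frac32$, so $(p-1)^2\le\frac14$. By~\eqref{eq:three} and $H\ge x_0p$,
\[
\sigma_2(h)^2=\sigma_2(h^2)+2Hh_1h_2h_3
\ge x_0^2\bigl(\sigma_2(x^2)+2p\,x_1x_2x_3\bigr)=x_0^2\,\sigma_2(x)^2 .
\]
As $2\sigma_2(x)=p^2-q$, we obtain
\[
H^2=\sigma_1(h^2)+2\sigma_2(h)\ge\mu q+x_0(p^2-q).
\]
Substituting $q=(1-x_0)(1+x_0)$ gives
\[
H^2-(p-1+x_0)^2\ \ge\ (1-x_0)\bigl[(\mu-x_0^2)+\mu x_0-(p-1)^2\bigr].
\]
The right side is nonnegative, because $\mu\ge x_0^2$ and $\mu x_0\ge\frac14\ge(p-1)^2$. This proves~\eqref{eq:H}.
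\end{proof}

\begin{proposition}\label{prop:four}
If $d=4$, inequality~\eqref{eq:corner} holds for every orthogonal $O$ and every $u\ge0$.
\end{proposition}

\begin{proof}
A unit vector in $\R^4$ has $\ell_1$-norm at most $2$. So the numbers $y_i=2-r_i$ are nonnegative, and Lemma~\ref{lem:column} gives $\|O^Ty\|_\infty\le1$. Consequently
\[
2\sum_iu_i-\sum_iu_ir_i=u\cdot y=(O^Tu)\cdot(O^Ty)\le\|O^Tu\|_1,
\]
which is~\eqref{eq:corner}.
\end{proof}

\subsection{Small tilt in every dimension}

\begin{proposition}\label{prop:tilt}
Let $O$ be an orthogonal $d\times d$ matrix in which every row has an entry of absolute value at least $\sqrt{15}/4$. Then~\eqref{eq:corner} holds for every $u\ge0$.
\end{proposition}

The hypothesis says exactly that a cube with frame $O$ has tilt at most $\arcsin(1/4)$.

\begin{proof}
The large entries lie in distinct columns, since their squares exceed $\frac12$. Permuting columns and changing their signs does not alter $F$. We may therefore assume that
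\[
\delta_i:=O_{ii}\ge\sqrt{15}/4\qquad\text{for all }i.
\]
By continuity we may also assume $u>0$. Put $U=\diag(u)$, $M=UO$ and $t=\frac14$.

\medskip\noindent\emph{Splitting the columns.}
Let $N_j=\sum_kM_{kj}^-$ and $\varphi_j=\min(1,M_{jj}/N_j)$, with $\varphi_j=1$ if $N_j=0$. Define a matrix $Z$ by
\[
Z_{jj}=M_{jj},\qquad Z_{kj}=-\varphi_jM_{kj}^-\quad(k\ne j),
\]
and let $E=M-Z$, with columns $E_j$. Note that $E_{jj}=0$. Passing from column $j$ of $M$ to $E_j$ reduces the positive mass by $M_{jj}$ and the negative mass by $\min(M_{jj},N_j)$. Hence it reduces $\nu$ by exactly $M_{jj}=\delta_ju_j$. It remains to prove that
\begin{equation}\label{eq:goal}
\sum_j\nu(E_j)\ge\sum_i(1-\delta_i)u_i .
\end{equation}

\medskip\noindent\emph{A random walk.}
Let $B=tU+Z$. Consider the walk on $\{1,\dots,d\}$ that moves from $k$ to $l\ne k$ with probability $-B_{lk}/B_{kk}$, and stops with the remaining probability. The probability of moving from $k$ is at most
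\[
\frac{M_{kk}}{tu_k+M_{kk}}=\frac{\delta_k}{t+\delta_k}\le\frac45 .
\]
Let $y_{ki}$ be the probability that the walk started at $k$ visits $i$, so that $y_{ii}=1$. Conditioning on the first step gives
\begin{equation}\label{eq:harm}
\sum_ly_{li}B_{lk}=0\qquad(k\ne i).
\end{equation}
The off-diagonal entries of $B$ are nonpositive, so
\begin{equation}\label{eq:b}
b_i:=\sum_ly_{li}B_{li}\le B_{ii}=(t+\delta_i)u_i .
\end{equation}
We also have
\begin{equation}\label{eq:y}
y_{kj}\le\frac45\quad(k\ne j),\qquad \sum_iy_{ki}^2\le\frac{25}9 .
\end{equation}
The first bound is immediate. For the second, $\sum_iy_{ki}^2$ is the expected number of states visited by both of two independent walks started at $k$. This number is at most one plus the smaller of their numbers of moves. Its expectation is therefore at most $\sum_{n\ge0}(4/5)^{2n}=25/9$.

\medskip\noindent\emph{The resolvent.}
Let $R=(tI+O)^{-1}$. By the spectral theorem, for each $i$ there is a probability measure on the eigenvalues $\lambda$ of $O$ under which $c=\operatorname{Re}\lambda$ has mean $\delta_i$ and
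\[
f(c):=\operatorname{Re}\frac1{t+\lambda}=\frac{t+c}{1+t^2+2tc}
\]
has mean $R_{ii}$. The function $f$ is increasing and concave on $[-1,1]$. Comparing it with its chord, and using Jensen's inequality, we get
\begin{equation}\label{eq:Rdiag}
0<\frac{\delta_i-t}{1-t^2}\le R_{ii}\le f(\delta_i)\le\frac45 .
\end{equation}
The matrix
\[
tI+(1-t^2)R=(I+tO)(tI+O)^{-1}
\]
is orthogonal, since it is real and normal and $|1+t\lambda|=|t+\lambda|$ for $|\lambda|=1$. By~\eqref{eq:Rdiag}, its $j$th diagonal entry is at least $\delta_j$. Hence
\begin{equation}\label{eq:Roff}
\Bigl(\sum_{i\ne j}R_{ji}^2\Bigr)^{1/2}\le\frac{(1-\delta_j^2)^{1/2}}{1-t^2}\le\frac4{15}.
\end{equation}

\medskip\noindent\emph{Combining the estimates.}
We have $(B+E)R=U$. Multiply column $i$ of this identity on the left by the row vector $(y_{1i},\dots,y_{di})$. By~\eqref{eq:harm},
\[
b_iR_{ii}+\sum_{k,j}y_{ki}E_{kj}R_{ji}=u_i .
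\]
Using~\eqref{eq:b} and~\eqref{eq:Rdiag}, we deduce
\[
\sum_{k,j}y_{ki}E_{kj}R_{ji}
\ge u_i\bigl(1-(t+\delta_i)f(\delta_i)\bigr)
=\frac{(1-\delta_i^2)u_i}{1+t^2+2t\delta_i}
\ge\frac{(1-\delta_i)u_i}{0.786}.
\]
The last step holds because $\delta_i>0.968$, so that
\[
\frac{1+t^2+2t\delta_i}{1+\delta_i}=\frac12+\frac9{16(1+\delta_i)}<0.786 .
\]
Put $g_{kj}=\sum_iy_{ki}R_{ji}$. Summing over $i$ gives
\begin{equation}\label{eq:pay}
\sum_i(1-\delta_i)u_i\le0.786\sum_j\sum_kE_{kj}g_{kj}.
\end{equation}

Fix $j$, and set $y_{0i}=0$ and $g_{0j}=0$. Let $p,q\in\{0,\dots,d\}\setminus\{j\}$. The numbers $y_{ki}$ are nonnegative, so~\eqref{eq:y} gives $\sum_i(y_{pi}-y_{qi})^2\le50/9$. By~\eqref{eq:y}, \eqref{eq:Rdiag}, \eqref{eq:Roff} and the Cauchy--Schwarz inequality,
\begin{align*}
g_{pj}-g_{qj}&=(y_{pj}-y_{qj})R_{jj}+\sum_{i\ne j}(y_{pi}-y_{qi})R_{ji}\\
&\le\frac45\cdot\frac45+\frac{5\sqrt2}3\cdot\frac4{15}<1.269 .
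\end{align*}
Since $E_{jj}=0$, the decomposition~\eqref{eq:roots} of a nonzero $E_j$ uses only roots $e_p-e_q$ with $p,q\ne j$. Therefore
\[
\sum_kE_{kj}g_{kj}\le1.269\,\nu(E_j).
\]
As $0.786\cdot1.269<1$, inequality~\eqref{eq:pay} implies~\eqref{eq:goal}.
\end{proof}

\appendix
\section{Additional Bounds in Arbitrary Dimension}\label{app}

Throughout, $d\ge3$ and $[0,1]^d$ contains non-overlapping cubes of sides $a$ and $b$.

\paragraph{Special separating hyperplanes.}
We have $a+b\le1$, with no restriction on the tilts, if the cubes are separated by a hyperplane whose normal has at most three nonzero coordinates. This follows from Proposition~\ref{prop:three} and the proof of Lemma~\ref{lem:reduction}. The same conclusion holds if all coordinates of the normal have equal absolute value. In that case~\eqref{eq:corner} follows from~\eqref{eq:schinzel} and the inequality of arithmetic and geometric means.

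\paragraph{A uniform bound.}
Roots have length at most $\sqrt2$, so $\|z\|_2\le\sqrt2\,\nu(z)$. If $o_j$ denotes column $j$ of $O$, then
\[
\sqrt2\,F(O,u)\ge\sum_j\|m_j\|_2\ge\sum_jm_j\cdot o_j=\sum_iu_i .
\]
By Lemma~\ref{lem:reduction}, $a+b\le\sqrt2$ in every dimension.

\paragraph{The elementary bounds in Table~\ref{tab:bounds}.}
The balls inscribed in the two cubes do not overlap, so their centres are at distance at least $s=(a+b)/2$. The centres differ by at most $1-s$ in each coordinate. Thus $s\le\sqrt d\,(1-s)$, that is,
\[
a+b\le\frac{2\sqrt d}{1+\sqrt d}.
\]
This gives the first two rows. For the third, in the notation of Proposition~\ref{prop:tilt} we have $\nu(m_j)\ge\delta_ju_j\ge\frac{\sqrt{15}}4u_j$. Lemma~\ref{lem:reduction} then gives $a+b\le4/\sqrt{15}$.

\end{document}
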